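\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cset}{\mathcal{C}}
\newcommand{\eL}{\mathcal{L}}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\len}{len}

\title{A short proof of the shape theorem\\ for Poisson cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hilario, Li and Panov proved that, for every $a\in(1/2,1)$, the internal distance from the origin to a point of the Poisson cylinder set of norm at most $R$ is at most $R+O(R^a)$. We give a short, self-contained proof, based on a greedy walk and two elementary integrals. A further half page extends the theorem to every $a>0$.
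\end{abstract}

\section{Introduction}\label{sec:intro}

Take an isometry-invariant Poisson process of lines in $\R^d$, $d\ge3$, and replace each line by the solid cylinder of radius one around it. The union $\Cset$ of these cylinders is the \emph{Poisson cylinder set}. Percolation of its complement was studied in \cite{TW,HST,AT}, and Broman and Tykesson \cite{BT} showed that $\Cset$ itself is connected at every intensity.

This note is about lengths of paths in $\Cset$. Write $\P$ for the law of the model with intensity $u>0$. The \emph{internal distance} $\rho(x,y)$ is the infimum of the lengths of paths from $x$ to $y$ within $\Cset$. Denote by $B_s$ and $B^\rho_s$ the closed balls of radius $s$ about the origin for the Euclidean and the internal distance. Our aim is a simple proof of the following result of Hilario, Li and Panov \cite{HLP}.

\begin{thm}[Shape theorem]\label{t:shape}
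Let $d\ge3$, $u>0$, $a\in(1/2,1)$ and $\kappa>0$. Then $\P[\,\cdot\mid 0\in\Cset]$-almost surely there is a finite $R_0$ such that
\[
  \Cset\cap B_R\subseteq B^\rho_{R+\kappa R^a}\qquad\text{for all } R>R_0 .
\]
\end{thm}

\begin{rem}
The proof gives more. Almost surely, for all large $R$, the difference $\rho(x,y)-|x-y|$ is $O(\sqrt R\log^4R)$ uniformly over $x,y\in\Cset\cap B_R$.
\end{rem}

For Poisson lines in the plane, Aldous and Kendall \cite{AK} found routes with logarithmic excess length. Shape theorems are also known for random interlacements \cite{CP} and for a class of correlated lattice models \cite{DRS}. As explained in \cite{HLP}, cylinders do not satisfy the decoupling hypothesis of \cite{DRS}.

The only earlier proof of Theorem~\ref{t:shape} that we know is the one in \cite{HLP}. It grows a \emph{local network} around each of two points and joins the networks by one long cylinder, the \emph{highway}. Most of the work goes into showing that the networks are large. They are built in layers, whose number diverges as $a\downarrow1/2$. The cylinders in each layer are kept apart so that they can be counted, and the count is controlled by a martingale inequality.

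We borrow from \cite{HLP} this outline, its terminology, and the device of splitting the process into independent parts. The difference is that we do not count cylinders: we show that a local network comes close to every point around it. With $h=\log^2R$ and $r=h^2\sqrt R$, the steps are as follows.

\begin{itemize}
\item With high probability, every piece of cylinder of length $h$ at distance $O(R)$ from the origin is crossed by lines in all directions, up to a fixed angular error (Lemma~\ref{l:good}).
\item One change of cylinder therefore halves the distance to any target, until this distance is of order $h$. Hence the points reachable by paths of length $3r$ fill a volume of order at least $(r/h)^d$ (Proposition~\ref{p:local}).
\item Whatever their shape, two such sets at distance $O(R)$ are very likely to be joined by a line of an independent process (Lemma~\ref{l:highway}).
\end{itemize}

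Paths to different targets may overlap and need not be independent, so no layers, separation conditions or concentration inequalities are required. We use no result of \cite{HLP}, and the connectedness of $\Cset$ is a consequence of the proof. Halving the distance to a target is a familiar idea from greedy routing; see Kleinberg \cite{Kl}. Lemma~\ref{l:highway} extends the lower bound for two balls in \cite[Lemma~3.1]{TW} to general sets, by means of the Blaschke--Petkantschin formula for lines \cite[Section~7.2]{SW}, which we rederive.

Whether exponents $a\le1/2$ can be reached is left open in \cite{HLP}. Our estimate can be fed back into itself, and this gives the following extension, which to our knowledge is new.

\begin{thm}\label{t:all}
The conclusion of Theorem~\ref{t:shape} holds for every $a>0$.
\end{thm}

The recursion behind Theorem~\ref{t:all} lays down one long line and fills the two remaining gaps at a smaller scale. Constructions of this kind were used by Biskup \cite{Bi} for long-range percolation, and by Kendall \cite{Ke} and Kahn \cite{Ka} for Poisson lines with speed limits. We do not determine the true order of the fluctuations.

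Section~\ref{sec:model} fixes notation and defines the model. The intermediate results are stated in Section~\ref{sec:res} and proved in Section~\ref{sec:proof}.

\section{Model, notation and conventions}\label{sec:model}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm, $\vol$ for Lebesgue measure on $\R^d$, $[x,y]$ for the segment from $x$ to $y$, and $B(x,s)=x+B_s$. Let $\Lambda=d^{-1/2}\Z^d$. The cubes of side $d^{-1/2}$ centered at the points of $\Lambda$ tile $\R^d$ and have circumradius $1/2$. In particular, every point of $\R^d$ is within distance $1/2$ of $\Lambda$.

Throughout, $R$ is large and
\[
  h=\log^2R,\qquad r=h^2\sqrt R .
\]
The letters $c,C$ denote positive constants that may change from line to line. They may depend on $d$, $u$ and any fixed exponents, but on nothing else. A statement holds \emph{with high probability} (w.h.p.) if, for all large $R$, it fails with probability at most $Ce^{-c\log^2R}$. By the union bound, any $R^C$ such statements hold simultaneously w.h.p.

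\subsection{Poisson cylinder model}

Up to a constant factor, which can be absorbed into $u$, the isometry-invariant measure $\mu$ on lines in $\R^d$ is given by
\begin{equation}\label{e:mu}
  \int f\,d\mu=\int_{S^{d-1}}\int_{v^\perp}f(y+\R v)\,dy\,dv ,
\end{equation}
where $dv$ is surface measure and $dy$ is Lebesgue measure on the hyperplane $v^\perp$; see \cite[Section~1.1]{Ke}. Let $\eL(A)$ be the set of lines that meet $A\subseteq\R^d$.

Let $\omega$ be a Poisson process of lines with intensity $u\mu$. Thus a measurable set $\mathcal E$ of lines contains no line of $\omega$ with probability $e^{-u\mu(\mathcal E)}$. Put $\Cyl(l)=l+B_1$ and $\Cset=\bigcup_{l\in\omega}\Cyl(l)$. We realize $\omega$ as the union of two independent Poisson processes $\omega_1,\omega_2$ of intensity $u\mu/2$, and set $\Cset_1=\bigcup_{l\in\omega_1}\Cyl(l)$.

For $A\subseteq\R^d$, let $\rho_A(x,y)\in[0,\infty]$ be the infimum of the lengths of polygonal paths from $x$ to $y$ in $A$, so that $\rho=\rho_\Cset$. The sets $A$ that we use are locally finite unions of closed convex sets, so closed $\rho_A$-balls are compact.

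\section{Proof strategy and intermediate results}\label{sec:res}

\subsection{A bound on the internal distance}

Define the largest excess length in a ball by
\[
  \Delta(z,s)=\sup\bigl\{\rho(x,x')-|x-x'| : x,x'\in\Cset\cap B(z,s)\bigr\},
\]
with $\sup\emptyset=0$, and let $\Delta(s)=\Delta(0,s)$. Theorem~\ref{t:shape} will follow at once from the next bound.

\begin{prop}\label{p:main}
With high probability, $\Delta(R)\le16r$.
\end{prop}

\subsection{Highway and local connections}

Highways are supplied by an estimate that involves only volumes and distances.

\begin{lem}\label{l:highway}
Let $A,A'\subseteq\R^d$ be compact sets of diameter at most $s$, and suppose that $|y-y'|\le D$ for all $y\in A$ and $y'\in A'$. Then
\[
  \mu\bigl(\eL(A)\cap\eL(A')\bigr)\ge\frac{\vol(A)\vol(A')}{s^2D^{d-1}} .
\]
\end{lem}

To use union bounds, we replace pieces of cylinders by a deterministic family of sets. A \emph{rod with base} $p\in\Lambda$ is a set
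\[
  T=[p,q]+B_{1/2},\qquad\text{where } q\in\Lambda \text{ and } h\le|p-q|\le h+2 .
\]
A ball of radius $2R$ contains the bases of at most $CR^{2d}$ rods. Moreover,
\begin{equation}\label{e:rod}
  \text{if $y$ lies on a line $l$, then $\Cyl(l)$ contains a rod with base in $B(y,1/2)$.}
\end{equation}
Indeed, let $v$ be a unit vector along $l$, choose $p,q\in\Lambda$ within $1/2$ of $y$ and of $y+(h+1)v$ respectively, and use the convexity of $\Cyl(l)$.

The \emph{local network} of a rod $T$ with base $p$ is
\[
  N(T)=\bigl\{y\in\R^d:\rho_{T\cup\Cset_1}(p,y)\le3r\bigr\}\subseteq B(p,3r).
\]
It depends only on $\omega_1$, and it is defined whether or not $T$ lies in $\Cset$.

\begin{prop}\label{p:local}
Let $c_0=(8\sqrt d)^{-d}$. For every rod $T$, w.h.p.\ $\vol(N(T))\ge c_0(r/h)^d$.
\end{prop}

\subsection{Local networks}

Call a rod \emph{good} if, for every unit vector $w$, it is met by a line of $\omega_1$ having a unit direction vector $v$ with $|v-w|\le1/4$. From a good rod one can leave in roughly any direction, and this is all that Proposition~\ref{p:local} requires.

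\begin{lem}\label{l:good}
Every rod is good w.h.p.
\end{lem}

\subsection{Smaller exponents}

This subsection is needed only for Theorem~\ref{t:all}. Call $b>0$ \emph{admissible} if $\Delta(R)\le R^b$ w.h.p.

\begin{prop}\label{p:boot}
If $b\in(0,1)$ is admissible, then so is every $b'>b/(1+b)$.
\end{prop}

\section{Proofs}\label{sec:proof}

We work upwards from Lemma~\ref{l:good} to the shape theorem, and then treat the extension.

\begin{proof}[Proof of Lemma~\ref{l:good}]
Let $T$ be a rod, $e$ a unit vector along its axis, and $\pi_v$ the orthogonal projection onto $v^\perp$. The set $\pi_vT$ is the $\frac12$-neighborhood in $v^\perp$ of a segment of length at least $h|\pi_ve|$, so its $(d-1)$-dimensional volume is at least $ch|\pi_ve|$. Fix a unit vector $w$. By \eqref{e:mu}, the lines that meet $T$ and have a direction within $1/8$ of $w$ have measure at least
\[
  ch\int_{\{v\in S^{d-1}:\,|v-w|\le1/8\}}|\pi_ve|\,dv .
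\]
The integral is a positive continuous function of $(e,w)\in S^{d-1}\times S^{d-1}$, and so is bounded below by a positive constant. Hence $\omega_1$ contains such a line with probability at least $1-e^{-ch}$. Now take a union bound over $w$ in a fixed finite $\frac18$-net of the sphere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:local}]
Let $p$ be the base of $T$. By Lemma~\ref{l:good}, w.h.p.\ all rods with base in $B(p,2r)$ are good. The rest of the proof is deterministic on this event.

Fix a target $z\in B(p,r)$. We construct rods $T_0=T,T_1,T_2,\dots$ inside $T\cup\Cset_1$, with bases $p_0=p,p_1,p_2,\dots$, and stop as soon as $D_k=|p_k-z|$ is at most $8h$. Suppose that $8h<D_k\le r$. Then $T_k$ is good, so some line $l\in\omega_1$ passes through a point $y\in T_k$ and has a unit direction $v$ with
\[
  |p_k+D_kv-z|\le D_k/4 .
\]
By \eqref{e:rod}, we can choose a rod $T_{k+1}\subseteq\Cyl(l)$ whose base $p_{k+1}$ is within $1/2$ of $y+D_kv$. The segment $[p_k,y]$ lies in $T_k$, and $[y,p_{k+1}]$ lies in $\Cyl(l)$. Since $|y-p_k|+1/2\le h+3\le D_k/4$, the triangle inequality gives
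\[
  D_{k+1}\le\tfrac12D_k,\qquad \rho_{T\cup\Cset_1}(p_k,p_{k+1})\le\tfrac54D_k .
\]
The construction therefore stops at some step $n$, and $\rho_{T\cup\Cset_1}(p,p_n)\le\frac52r$. As $B(p_n,1/2)\subseteq T_n$, it follows that $B(p_n,1/2)\subseteq N(T)$.

Let $Q=\{q\in\Lambda:B(q,1/2)\subseteq N(T)\}$. We have shown that the balls $B(q,8h)$, $q\in Q$, cover $B(p,r)$. Comparing volumes, $Q$ has at least $(r/(8h))^d$ points. The cubes of side $d^{-1/2}$ centered at these points lie in $N(T)$ and have disjoint interiors, which proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:highway}]
Write $\len$ for Lebesgue measure on a line. By \eqref{e:mu}, Fubini's theorem and polar coordinates,
\begin{align*}
  \int\len(l\cap A)\len(l\cap A')\,d\mu(l)
  &=\int_{S^{d-1}}\int_A\int_\R\mathbf 1_{A'}(y+tv)\,dt\,dy\,dv\\
  &=2\int_A\int_{A'}\frac{dy'\,dy}{|y-y'|^{d-1}}
  \ \ge\ \frac{\vol(A)\vol(A')}{D^{d-1}} .
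\end{align*}
The integrand on the left is at most $s^2$ and vanishes outside $\eL(A)\cap\eL(A')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Let $T,T'$ be rods with bases in $B_{R+2}$. By Proposition~\ref{p:local}, w.h.p.\ both $N(T)$ and $N(T')$ have volume at least $c_0(r/h)^d$. In that case Lemma~\ref{l:highway}, with $s=6r$ and $D=3R$, shows that the lines meeting both networks have measure at least
\[
  c\,\frac{(r/h)^{2d}}{r^2R^{d-1}}=c\,h^{-2d}\Bigl(\frac{r^2}{R}\Bigr)^{d-1}=c\,h^{2d-4}\ge ch .
\]
The networks are independent of $\omega_2$, so w.h.p.\ one of these lines belongs to $\omega_2$. By the union bound, w.h.p.\ this happens for all such pairs $T,T'$ at once. Assume that it does.

Let $x,x'\in\Cset\cap B_R$. The point $x$ lies in $\Cyl(l)$ for some $l\in\omega$. By \eqref{e:rod}, this cylinder contains a rod $T$ with base within $3/2$ of $x$. Since $T\cup\Cset_1\subseteq\Cset$, every point of $N(T)$ is at internal distance at most $3r+3/2\le4r$ from $x$. Choose $T'$ for $x'$ in the same way. Some line of $\omega_2$ contains a point $y\in N(T)$ and a point $y'\in N(T')$. Then $[y,y']\subseteq\Cset$ and $|y-y'|\le|x-x'|+8r$, so
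\[
  \rho(x,x')\le4r+|y-y'|+4r\le|x-x'|+16r .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:shape}]
By Proposition~\ref{p:main} and the Borel--Cantelli lemma, almost surely $\Delta(n)\le16\sqrt n\log^4n$ for all large integers $n$. This remains true after conditioning on the event $\{0\in\Cset\}$, which has positive probability. On that event, since $a>1/2$, for all large $R$ and all $x\in\Cset\cap B_R$ we have
\[
  \rho(0,x)\le|x|+\Delta(\lceil R\rceil)\le R+\kappa R^a .\qedhere
\]
\end{proof}

For the extension, we join the highway at a shallow angle, far from the endpoints, and apply the known bound to the two approach paths.

\begin{proof}[Proof of Proposition~\ref{p:boot}]
Put $t=\sqrt R\log R$ and $L=R^{1/(1+b)}$, so that $t\le L$ for large $R$. With high probability, the following hold for all $p,q\in\Lambda\cap B_{R+1}$:
\begin{enumerate}
\item[(i)] some line of $\omega$ meets both $B(p,t)$ and $B(q,t)$;
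\item[(ii)] $\Delta(p,7L)\le(7L)^b$.
\end{enumerate}
Indeed, by Lemma~\ref{l:highway} the lines meeting both balls have measure at least $c(t^2/R)^{d-1}\ge c\log^2R$, which gives (i). Statement (ii) follows from the admissibility of $b$, translation invariance and $\log(7L)\ge\frac12\log R$. Assume (i) and (ii). By (ii),
\begin{equation}\label{e:short}
  \rho(x,z)\le|x-z|+(7L)^b\qquad\text{if } x\in\Cset\cap B_R,\ z\in\Cset,\ |x-z|\le6L .
\end{equation}

Now let $x,x'\in\Cset\cap B_R$ with $|x-x'|>6L$. By (i), some line $l\in\omega$ passes within $2t$ of both points. Their orthogonal projections $y,y'$ onto $l$ satisfy $2L\le|y-y'|\le|x-x'|$. Let $z,z'\in[y,y']$ be at distance $L$ from $y$ and from $y'$, respectively. By Pythagoras' theorem, $|x-z|$ and $|x'-z'|$ are at most
\[
  \sqrt{L^2+4t^2}\le L+2t^2/L\le3L .
\]
Travel along $l$ from $z$ to $z'$, and use \eqref{e:short} at the two ends. This gives
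\begin{align*}
  \rho(x,x')&\le\bigl(|y-y'|-2L\bigr)+2\bigl(L+2t^2/L+(7L)^b\bigr)\\
  &\le|x-x'|+CR^{b/(1+b)}\log^2R .
\end{align*}
By \eqref{e:short}, the last bound also holds when $|x-x'|\le6L$. Hence $\Delta(R)\le R^{b'}$ for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Let $b_*$ be the infimum of the admissible exponents. Proposition~\ref{p:main} gives $b_*\le1/2$, and Proposition~\ref{p:boot} then gives $b_*\le b_*/(1+b_*)$. Thus $b_*=0$. Given $a>0$, choose an admissible $b<a$ and repeat the proof of Theorem~\ref{t:shape} with the bound $\Delta(n)\le n^b$.
\end{proof}

\end{document}
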